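\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\osc}{\operatorname{osc}}

\title[Convex Energies with a Comparison Principle]{Convex Energies with a Comparison Principle in Fractional Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Besov and Triebel--Lizorkin spaces of order $0<s<1$ that carry a convex energy with an order preserving gradient flow. They are exactly the spaces $W^{s,p}$. In particular, there is no such energy on the Bessel potential space $H^{s,p}$ when $p\ne2$. We also prove that the Gagliardo energy on $\RR^d$ is, up to comparability, the only energy of this kind with its symmetries if and only if $sp>d$. No kernel representation is assumed.
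\end{abstract}
\maketitle

\section{Introduction}

The energy of the fractional Laplacian is determined by its symmetries. Up to a factor, it is the only Dirichlet form on $\RR^d$ that is invariant under isometries and homogeneous of order $s\in(0,1)$ under dilations, as one reads off from the L\'evy--Khintchine formula (see \cite[Example 1.4.1]{FOT}). This paper concerns two nonlinear counterparts of that fact. Which Sobolev spaces of fractional order carry an energy with a comparison principle? And is such an energy determined by its symmetries?

Throughout, $0<s<1$ and $1<p<\infty$. Write $\delta_hf=f(\cdot+h)-f$ and
\[
[f]_q=\Big(\int_{\RR^d}\big(|h|^{-s}\|\delta_hf\|_p\big)^q\frac{dh}{|h|^d}\Big)^{1/q},\qquad 1\le q\le\infty,
\]
with a supremum when $q=\infty$. This is the seminorm of $B^s_{p,q}$, and $[f]_p^p$ is the Gagliardo energy of $W^{s,p}$. Let $\Lip_c(\Omega)$ be the space of real Lipschitz functions with compact support in an open set $\Omega\subset\RR^d$. A functional $\cE$ is \emph{submodular} if
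\begin{equation}\label{sub}
\cE(f\vee g)+\cE(f\wedge g)\le\cE(f)+\cE(g).
\end{equation}
For a convex, lower semicontinuous functional on $L^2$, \eqref{sub} holds if and only if the gradient flow preserves order (\cite{Ba,CG}; see also \cite[Section 2.1]{BH}). The nonlinear Dirichlet forms of Cipriani and Grillo \cite{CG} are those whose flow is also $L^\infty$-contractive. We shall not need this second property.

The Gagliardo energy is submodular. Another scale of fractional Sobolev spaces is formed by the Bessel potential spaces $H^{s,p}=F^s_{p,2}$. These are the natural domains for equations built from the Riesz fractional gradient $D^s$, which were introduced by Shieh and Spector \cite{SS}. Campos and Rodrigues \cite[Section 1]{CR} point out that it is not known whether the resulting quasilinear operators satisfy any comparison principle. Behind this lies a question about the space itself: does \emph{any} energy on $H^{s,p}$ have one? Truncation gives no obstruction, since all Lipschitz functions vanishing at $0$ act boundedly on $H^{s,p}$. Our first result answers the question for convex energies, in both classical scales.

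\begin{thm}\label{A}
Let $1\le q\le\infty$, let $X$ be $F^s_{p,q}(\RR^d)$ or $B^s_{p,q}(\RR^d)$, and let $\Omega$ be a non-empty open set. The following are equivalent.
\begin{enumerate}
\item There is a convex submodular $\cE:\Lip_c(\Omega)\to\RR$ such that, for every uniformly bounded sequence $(f_n)$, $\sup_n\cE(f_n)<\infty$ if and only if $\sup_n\|f_n\|_X<\infty$.
\item $q=p$.
\end{enumerate}
\end{thm}

\begin{cor}
Let $p\ne2$. If a convex, lower semicontinuous functional on $L^2(\Omega)$ is comparable on $\Lip_c(\Omega)$ to a positive power of the $H^{s,p}$ norm, then its gradient flow does not preserve order.
\end{cor}

For bounded $\Omega$ this covers every energy $\int F(x,D^sf)\,dx$ with $F(x,\cdot)$ convex and $F(x,\xi)\approx|\xi|^p$ (see \cite[Section 2]{CR} for the equivalence of norms). The restriction $s<1$ is needed, because $\int|\nabla f|^p$ is submodular.

We turn to the second question. Nonlinear Dirichlet forms have several equivalent descriptions \cite{BP,BH,Pu} and a developed potential theory \cite{Cl,SZ}. Brigati and Hartarsky \cite[Section 4]{BH} list a structure theory for them as an open challenge. Work on nonlocal $p$-energies, such as \cite{Ya}, starts from a jump kernel, and \v{S}ilhav\'y's characterization of $D^s$ by its symmetries \cite{Si} concerns linear operators. We know of no earlier result that identifies a nonlinear energy of fractional order from qualitative axioms. Our main result does so when $sp>d$, and it needs no symmetry.

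\begin{thm}\label{B}
Let $sp>d$. Let $\cE$ be convex and submodular on $\Lip_c(\RR^d)$, and suppose that
\begin{equation}\label{H}
\cE(\lambda f)=|\lambda|^p\cE(f)\quad(\lambda\in\RR),\qquad c_0[f]_\infty^p\le\cE(f)\le C_0[f]_1^p .
\end{equation}
Then $\cE(f)\approx[f]_p^p$, with constants depending only on $d,s,p,c_0,C_0$. The conclusion fails in general whenever $sp\le d$.
\end{thm}

Say that $\cE:\Lip_c(\RR^d)\to[0,\infty)$ is an \emph{energy of type $(s,p)$} if it is not identically zero and has the following properties:
\begin{enumerate}
\item[(A)] $\cE$ is convex and submodular.
\item[(B)] $\cE$ is lower semicontinuous along uniformly convergent sequences with supports in a fixed compact set.
\item[(C)] $\cE$ is invariant under isometries of $\RR^d$.
\item[(D)] $\cE(\lambda f(r\,\cdot))=|\lambda|^pr^{sp-d}\cE(f)$ for $\lambda\in\RR$ and $r>0$.
\end{enumerate}

\begin{thm}\label{C}
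All energies of type $(s,p)$ are comparable to the Gagliardo energy if and only if $sp>d$.
\end{thm}

\begin{rem}
Comparability cannot be improved to proportionality. For $sp>d$, the functional $\int_0^\infty\!\int(\osc_{B(x,r)}f)^p\,dx\,r^{-sp-1}dr$ is of type $(s,p)$. The interaction of two non-negative bumps at distance $R$ has size $R^{d-sp}$ for this energy, and size $R^{-d-sp}$ for the Gagliardo energy. We do not classify the energies of type $(s,p)$ for $sp\le d$.
\end{rem}

The proofs rest on one observation. Since $s<1$, a slowly varying function is close in norm to a staircase. A small oscillation placed on the steps can then be made comonotone with the staircase, whichever sign it is given. An inequality of B\'enilan--Picard type \cite{BP} therefore holds in both directions, and the energy is almost additive over separated scales. For Theorem \ref{A} we compare many scales at one place with one scale at many places. Test functions of this kind were used to detect the index $q$ by Christ and Seeger \cite{CS} and by Seeger and Ullrich \cite{SU}. Almost additivity also gives the upper bound in Theorem \ref{B}. The lower bound is harder, since adjacent scales might cancel. We rule this out by a slicing inequality, which acts as a substitute for uniform convexity in an argument modelled on James's work on reflexivity \cite{Ja}.

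\subsection*{Notation}
We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ for a two-sided bound. The constants depend on $d,s,p,q$ and on the constants in the hypotheses. Any other dependence is shown by a subscript. When $sp>d$ we put $\alpha=s-d/p\in(0,1)$.

\subsection*{Plan of the paper}
Sections \ref{s2} and \ref{s3} collect the tools. Theorem \ref{A} is proved in Section \ref{s4}. The two halves of Theorem \ref{B} are proved in Sections \ref{s5} and \ref{s6}, and the positive part of Theorem \ref{C} in Section \ref{s7}. The counterexamples for $sp\le d$ are in Section \ref{s8}.

\section{Some Background on Besov and Triebel--Lizorkin Spaces}\label{s2}

Fix a smooth, real, radial function $\varphi$, supported in $\{1/2<|\xi|<2\}$ and equal to $1$ near the unit sphere, with $\sum_{j\in\ZZ}\varphi(2^{-j}\xi)=1$ for $\xi\neq0$. Let $P_j$ be the multiplier with symbol $\varphi(2^{-j}\xi)$, and put
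\[
f_j=P_jf,\qquad e_j=2^{js}\|f_j\|_p .
\]
The norms of $B^s_{p,q}$ and $F^s_{p,q}$ are the $\ell^q(L^p)$ and $L^p(\ell^q)$ norms of $(2^{js}f_j)_{j\ge1}$, plus the $L^p$ norm of the low frequency part. For $f\in W^{1,p}$ the series $\sum f_j$ converges to $f$ in $W^{1,p}$, and we have the standard estimates (see \cite{T1})
\begin{gather}
[f]_q\approx\|(e_j)\|_{\ell^q},\qquad e_j\lesssim2^{js}\sup_{|h|\le2^{-j}}\|\delta_hf\|_p,\label{LP}\\
[f]_1\lesssim\|f\|_p^{1-s}\|\nabla f\|_p^s,\qquad\|f\|_X\lesssim\|f\|_p+[f]_1 .\label{int}
\end{gather}
If $\phi$ is $1$-Lipschitz and $\phi(0)=0$, then
\begin{equation}\label{comp}
[\phi(f)]_1\le[f]_1,\qquad\|\phi(f)\|_X\lesssim\|f\|_X .
\end{equation}
For $X=F^s_{p,q}$ this follows from the description of the norm by ball means of first differences \cite[Theorem 3.5.3]{T2}. If $|\chi|\le1$ and $\chi$ is $K$-Lipschitz, then $|\delta_h\chi|\lesssim\min(1,K|h|)$, and hence
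\begin{equation}\label{prod}
[\chi b]_1\lesssim[b]_1+K^s\|b\|_p .
\end{equation}

\begin{lem}\label{env}
Let $sp>d$, $b\in W^{1,p}$ and $0<t\le r$. The function $W(x)=\sup_ye^{-|x-y|/r}|b(y)|$, called the envelope of $b$ at scale $r$, satisfies
\[
|b|\le W,\qquad|\nabla W|\le W/r,\qquad\|W\|_p\lesssim(r/t)^{d/p}\big(\|b\|_p+t^s[b]_1\big).
\]
\end{lem}

\begin{proof}
The first two bounds are clear. The Sobolev embedding on the cubes $Q$ of a grid of side $t$ gives
\begin{equation}\label{cubes}
t^d\sum_Q\sup_Q|b|^p\lesssim\|b\|_p^p+t^{sp}[b]_p^p .
\end{equation}
Now integrate $W(x)^p\le\sum_Qe^{-p\operatorname{dist}(x,Q)/r}\sup_Q|b|^p$ and use $[b]_p\lesssim[b]_1$.
\end{proof}

\section{Properties of Submodular Functionals}\label{s3}

We measure the interaction of $a$ and $b$ at the base point $v$ by
\[
D(a,b;v)=\cE(v+a+b)-\cE(v+a)-\cE(v+b)+\cE(v).
\]
This is symmetric in $a$ and $b$, and
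\begin{equation}\label{alg}
D(a,b+b';v)=D(a,b;v)+D(a,b';v+b),\qquad D(a,b;v)=-D(a,-b;v+b).
\end{equation}
Applying \eqref{sub} to $v+a+b$ and $v$, we get
\begin{equation}\label{disj}
D(a,b;v)\ge0\quad\text{if } a\ge0\ge b\text{ and }ab=0 .
\end{equation}

Two functions $a,b$ are \emph{comonotone} if $(a(x)-a(y))(b(x)-b(y))\ge0$ for all $x,y\in\RR^d$. Suppose that they are also continuous and vanish at infinity, and let $w=a+b$. Then $a=\phi(w)$ for a non-decreasing $1$-Lipschitz function $\phi$ with $\phi(0)=0$. For nonlinear Dirichlet forms, $D(a,b;v)\ge0$ holds for all comonotone pairs; this is the criterion of B\'enilan and Picard \cite{BP} (see \cite[Theorem 1]{Pu}). Submodularity alone gives an approximate version.

\begin{lem}\label{como}
Let $\|\cdot\|$ denote either $\|\cdot\|_X+\|\cdot\|_\infty$ or $[\,\cdot\,]_1$. Let $\cE$ be convex and submodular on $\Lip_c(\Omega)$, and bounded above on bounded sets. Let $a,b,v,\chi\in\Lip_c(\Omega)$, where $a,b$ are comonotone, $\chi\ge0$, and $\chi=1$ on the support of $w=a+b$. Put $\omega=\|w\|_\infty$. If $\|a\|$, $\|b\|$, $\|v\|$ and $\omega\|\chi\|$ are at most $\Lambda$, then
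\[
D(a,b;v)\ge-C_\Lambda\,\omega\|\chi\| .
\]
\end{lem}

\begin{proof}
By convexity $\cE$ is Lipschitz on bounded sets. By \eqref{comp}, all functions below lie in a ball whose radius depends only on $\Lambda$.

Write $a=\phi(w)$. By \eqref{int}, a uniform approximation of $\phi$ by $1$-Lipschitz functions vanishing at $0$ gives an approximation of $a$ in norm. We may therefore assume that $[-\omega,\omega]$ is divided into consecutive intervals $I_1,\dots,I_n$, on each of which $\phi'$ is constantly $0$ or constantly $1$. This splits the indices into two classes. Put
\[
\psi_k(z)=\int_0^z\mathbf 1_{I_k},\qquad g_k=\psi_k(w)-\psi_k(-\omega)\chi .
\]
Then $0\le g_k\le|I_k|\chi$, and $g_k=|I_k|\chi$ at every point where some $g_j$ with $j>k$ is non-zero. The sums $a'$ and $b'$ of the $g_k$ over the two classes differ from $a$ and $b$ by multiples $c\chi$ with $|c|\le\omega$. So it suffices to estimate $D(a',b';v)$.

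Add the $g_k$ in decreasing order of $k$. By \eqref{alg},
\[
D(a',b';v)=\sum_kD(g_k,u_k;v+v_k),
\]
where $v_k$ and $u_k$ are the sums of the $g_j$, $j>k$, over the class of $k$ and over the other class. By \eqref{disj}, $D(g_k-|I_k|\chi,u_k;v+v_k)\ge0$. Hence the $k$-th term is at least $-C_\Lambda|I_k|\,\|\chi\|$, and $\sum|I_k|=2\omega$.
\end{proof}

The next lemma produces comonotone pairs.

\begin{lem}\label{stair}
Let $\sigma$ be non-decreasing and $\gamma$ be $K$-Lipschitz on an interval $J$. Suppose that $\gamma$ has a zero in $[z,z']$ whenever $\sigma(z)<\sigma(z')$. If $a$ takes values in $J$ and $|\beta|\le\rho$, then $\sigma(a)$ is comonotone with both functions $\pm\beta\gamma(a)+K\rho a$.
\end{lem}

\begin{proof}
If $\sigma(a(x))<\sigma(a(y))$, then $\gamma$ has a zero in $[a(x),a(y)]$. It follows that $|\gamma(a(x))|+|\gamma(a(y))|\le K(a(y)-a(x))$. Thus neither function is larger at $x$ than at $y$.
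\end{proof}

We fix two pairs to which the lemma applies. Let $Z_1=[0,\frac14]+\ZZ$ and $Z_2=[\frac12,\frac34]+\ZZ$. Choose $4$-Lipschitz functions $\gamma_1,\gamma_2\ge0$ with $\gamma_1+\gamma_2=1$ and $\gamma_i=0$ on $Z_i$. Put $S_i(z)=4\int_0^z\mathbf 1_{Z_i}$. Then $|S_i(z)-z|\le1$, and $(S_i,\gamma_i)$ satisfies the hypothesis of Lemma \ref{stair}.

\section{Test Functions and the Proof of Theorem \ref{A}}\label{s4}

If $q=p$, take $\cE(f)=\|f\|_p^p+[f]_p^p$. Conversely, let $\cE$ be as in (1), normalized by $\cE(0)=0$. It is Lipschitz on bounded sets for the norm $\|\cdot\|=\|\cdot\|_X+\|\cdot\|_\infty$.

Fix a large integer $N$. Choose non-negative $\eta_1,\dots,\eta_N\in C_c^\infty(\Omega)$ with disjoint supports and $\|\eta_m\|_p=1$. Put $\tau=N^{-\min(1/p,1/q)}$ and
\[
g_{jm}(x)=\tau2^{-sk_j}\eta_m(x)\cos(2^{k_j}x_1),\qquad U_j=\sum_{m=1}^Ng_{jm},\qquad V_m=\sum_{j=1}^Ng_{jm}.
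\]
The integers $k_1<\dots<k_N$ are chosen in turn, each very large compared with $N$ and the earlier ones. We write $o(1)$ for a quantity that can be made arbitrarily small in this way. By \eqref{int}, $\|g_{jm}\|\lesssim_N1$.

\begin{lem}\label{norms}
We have $\|U_j\|_X\approx\tau N^{1/p}$ and $\|V_m\|_X\approx\tau N^{1/q}$.
\end{lem}

\begin{proof}
The function $\widehat{\eta_m}$ decays rapidly and $\varphi=1$ near the unit sphere. So, up to an error $o(1)$ in the norm, we may treat $g_{jm}$ as a single Littlewood--Paley piece of index $k_j$. This gives the claim for $U_j$, and also for $V_m$ in the Besov case. In the Triebel--Lizorkin case,
\[
\|V_m\|_X=\tau\Big\|\eta_m\Big(\sum_j|\cos(2^{k_j}x_1)|^q\Big)^{1/q}\Big\|_p+o(1).
\]
The last norm is at most $N^{1/q}$. By H\"older's inequality it is at least $N^{1/q-1}\sum_j\int\eta_m^p|\cos(2^{k_j}x_1)|\,dx=\frac2\pi N^{1/q}+o(1)$.
\end{proof}

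\begin{prop}\label{add}
We have $\cE(U_j)=\sum_m\cE(g_{jm})+o(1)$ and $\cE(V_m)=\sum_j\cE(g_{jm})+o(1)$.
\end{prop}

\begin{proof}
In each case we add one term at a time. We must show that $D(a,b;0)=o(1)$, where $a$ is a partial sum and $b$ is the next term. Below, $v$ is any function with $\|v\|\lesssim_N1$.

For $U_j$, the functions $a$ and $b$ are supported in fixed disjoint compact sets, and $t=\|a\|_\infty+\|b\|_\infty=o(1)$. Take fixed cutoffs $\chi_1,\chi_2\ge0$ with disjoint supports, equal to $1$ on these sets. By \eqref{disj}, $D(a+t\chi_1,\pm b-t\chi_2;v)\ge0$. Hence $D(a,\pm b;v)\ge-o(1)$, and \eqref{alg} gives the claim.

For $V_m$, let $a=\sum_{l<j}g_{lm}$ and $b=g_{jm}$. For $\theta>0$ and $i=1,2$, put
\[
a_i=\theta S_i(a/\theta),\qquad b_i=b\,\gamma_i(a/\theta),\qquad\kappa=4\|b\|_\infty/\theta .
\]
We have $|a_i-a|\le\theta$ and $|\nabla a_i|\le4|\nabla a|$. By \eqref{int}, we can choose $\theta$, depending on $k_1,\dots,k_{j-1}$, so that $\|a_i-a\|$ is as small as we please. Now let $k_j$ be large. Then $\kappa$ is small, $|b_i|\lesssim_N2^{-sk_j}$ and $|\nabla b_i|\lesssim_N2^{(1-s)k_j}$. In particular $\|b_i\|\lesssim_N1$.

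By Lemma \ref{stair}, $a_i$ and $\pm b_i+\kappa a$ are comonotone. Their sup norms are $O_N(2^{-sk_1})$. Lemma \ref{como}, with a fixed cutoff, gives $D(a_i,\pm b_i+\kappa a;v)\ge-o(1)$. Hence $D(a,\pm b_i;v)\ge-o(1)$. Since $b=b_1+b_2$, \eqref{alg} gives $D(a,b;0)=o(1)$.
\end{proof}

Summing in Proposition \ref{add}, we obtain
\begin{equation}\label{avg}
\frac1N\sum_j\cE(U_j)=\frac1N\sum_m\cE(V_m)+o(1).
\end{equation}
All these functions have sup norm at most $1$. Suppose that $q\ne p$. By Lemma \ref{norms}, one of the two families is bounded in $X$ uniformly in $N$. Every member of the other has norm $\gtrsim N^{|1/p-1/q|}$. By (1), one side of \eqref{avg} stays bounded above as $N\to\infty$, while the other tends to $+\infty$. This contradiction proves Theorem \ref{A}.\qed

\section{Upper Bounds for the Supercritical Case}\label{s5}

In this section and the next, $sp>d$ and $\cE$ is as in Theorem \ref{B}. Then $\cE^{1/p}$ is a seminorm, and
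\begin{equation}\label{lip}
|\cE(f)-\cE(g)|\lesssim([f]_1+[g]_1)^{p-1}[f-g]_1 .
\end{equation}
So $\cE$ extends by continuity to $W^{1,p}(\RR^d)$, and \eqref{H} persists. Since $p>d$, the elements of this space are continuous and vanish at infinity.

For a fixed cutoff $\chi$ we have $[\chi(\cdot/R)]_1=R^{-\alpha}[\chi]_1\to0$ as $R\to\infty$. Lemma \ref{como} therefore gives
\begin{equation}\label{pos}
D(a,b;v)\ge0\quad\text{for all comonotone }a,b .
\end{equation}
This extends from $\Lip_c$ to $W^{1,p}$. Indeed, if $w_n\to w$ in $W^{1,p}$ and $\phi$ is Lipschitz, then $[\phi(w_n)-\phi(w)]_1\to0$ by \eqref{int}.

The next estimate says that a function of small slope hardly interacts with a function of small amplitude.

\begin{prop}\label{dec}
Let $\varepsilon=\alpha(1-s)/4$ and $0<t\le r$. Suppose that $u,b,v\in W^{1,p}$ satisfy
\[
[u]_1,\ [b]_1,\ [v]_1\le\Lambda,\qquad\|\nabla u\|_p\le\Lambda r^{s-1},\qquad\|b\|_p\le\Lambda t^s .
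\]
Then $|D(u,b;v)|\lesssim(t/r)^\varepsilon\Lambda^p$.
\end{prop}

\begin{proof}
We may take $\Lambda=1$ and $b\ne0$. We first show that
\begin{equation}\label{one}
|D(a,b;v)|\lesssim(t/\ell)^{\alpha(1-s)/2}
\end{equation}
if $\ell\ge t$, the spectrum of $a$ lies in $\{|\xi|\le2/\ell\}$, $\|a\|_p\lesssim\ell^s$ and $[v]_1\lesssim1$.

Put $\theta=(t/\ell)^{\alpha/2}$. Let $W>0$ be the envelope at scale $\ell$ of $|a|+\ell|\nabla a|+\theta^{-2}|b|$. Apply Lemma \ref{env} with both scales equal to $\ell$ for the first two terms, and with the scales $t\le\ell$ for the third. With Bernstein's inequality this gives $\|W\|_p\lesssim\ell^s$. Write $a=(a+2W)-2W$. By \eqref{alg}, it suffices to prove \eqref{one} with $a$ replaced by $A=a+2W$ or $A=2W$. In both cases
\[
A>0,\qquad|\nabla A|\le3A/\ell,\qquad|b|\le\theta^2A,\qquad\|A\|_p\lesssim\ell^s,\qquad[A]_1\lesssim1 .
\]

We now use staircases in the variable $\log z$. For $z>0$ and $i=1,2$, let
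\[
\sigma_i(z)=\exp\big(\theta S_i(\theta^{-1}\log z)\big),\qquad\tilde\gamma_i(z)=z\,\gamma_i(\theta^{-1}\log z).
\]
Then $|\sigma_i(z)-z|\lesssim\theta z$ and $|\sigma_i'|\lesssim1$, and $\tilde\gamma_i$ is $(5/\theta)$-Lipschitz. Put $b_i=(b/A)\tilde\gamma_i(A)=b\,\gamma_i(\theta^{-1}\log A)$, so that $b=b_1+b_2$. By \eqref{int} and \eqref{prod},
\[
[\sigma_i(A)-A]_1\lesssim\theta^{1-s},\qquad[b_i]_1\lesssim1+(\theta\ell)^{-s}t^s\lesssim1 .
\]
By Lemma \ref{stair}, $\sigma_i(A)$ and $\pm b_i+5\theta A$ are comonotone. Hence \eqref{pos} and \eqref{lip} give $D(A,\pm b_i;v)\ge-C\theta^{1-s}$ whenever $[v]_1\lesssim1$. In view of \eqref{alg}, this proves \eqref{one}.

Finally, write $u=\sum_jP_ju$ and put $\ell_0=\sqrt{rt}$. The sum of the terms with $2^{-j}<\ell_0$ has $[\,\cdot\,]_1$ seminorm $\lesssim\ell_0^{1-s}\|\nabla u\|_p\le(t/r)^{(1-s)/2}$. By \eqref{lip} it can be discarded. We add the remaining terms one at a time, using \eqref{alg} and \eqref{one} with $\ell=2^{-j}$. The base points stay bounded by \eqref{LP}, and the resulting geometric series is $\lesssim(t/\ell_0)^{\alpha(1-s)/2}=(t/r)^\varepsilon$.
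\end{proof}

Let $f\in W^{1,p}$. For an interval $B\subset\ZZ$, write $f^B=\sum_{j\in B}f_j$. For $j<k$, put
\[
D_{jk}=D(f_j,f_k;f_{j+1}+\dots+f_{k-1}).
\]
For finite $B$, telescoping in both indices gives the identity
\begin{equation}\label{exp}
\cE(f^B)=\sum_{j\in B}\cE(f_j)+\sum_{j,k\in B,\ j<k}D_{jk}.
\end{equation}
Apply Proposition \ref{dec} with $r=2^{-j}$, $t=2^{-k}$ and $\Lambda=C(e_j+\dots+e_k)$. With H\"older's inequality we get
\begin{equation}\label{Djk}
|D_{jk}|\lesssim2^{-\varepsilon(k-j)/2}\sum_{l=j}^ke_l^p .
\end{equation}
Also $\cE(f_j)\lesssim e_j^p$. Thus \eqref{exp} converges absolutely and remains true for $B=\ZZ$, and
\[
\cE(f)\lesssim\sum_je_j^p\approx[f]_p^p .
\]
This is the upper bound in Theorem \ref{B}.

\section{Lower Bounds for the Supercritical Case}\label{s6}

The constant in \eqref{Djk} may be large, so \eqref{exp} does not give a lower bound by itself. The missing ingredient is the following quantitative form of convexity.

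\begin{prop}\label{slice}
There are $c,\varepsilon'>0$ with the following property. Let $L\ge2$ be an integer, $R\ge1$, $\ell>0$ and $|h|\le\ell$. Suppose that $u,w\in W^{1,p}$ satisfy
\[
[u]_1,\ [w]_1\le\Lambda,\qquad\|\nabla u\|_p\le\Lambda(R\ell)^{s-1},\qquad\|w\|_p\le\Lambda R^{\alpha/8}(R\ell)^s .
\]
Then
\[
\cE(u+w)+(L-1)\cE(u)-L\,\cE(u+w/L)\ \ge\ c\,\ell^{-sp}\|\delta_hw\|_p^p-L^{1-p}\cE(w)-C_LR^{-\varepsilon'}\Lambda^p .
\]
\end{prop}

\begin{proof}
The hypotheses on $\cE$ are preserved by rescaling, so we take $\ell=\Lambda=1$. We may assume that $R$ is large and $\delta_hw\ne0$, since otherwise the claim is trivial. Put $\theta=R^{-\alpha/4}$. The plan is to cut $w$ into $L$ comonotone pieces. Each will be close to $w/L$ in amplitude, but together they will retain a fixed share of the increments of $w$.

First we move $w$ away from zero. Let $W$ be the envelope of $\delta_hw$ at scale $R$, and let $U=\theta^{-2}W$. Lemma \ref{env} with $t=1$ gives $\|U\|_p\lesssim R^{s-\alpha/2}$ and $|\nabla U|\le U/R$. Consequently
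\[
[U]_1+\|\delta_hU\|_p\lesssim R^{-\alpha/2}.
\]
For $\tau\in[0,1]$, put $w_\tau=w+\tau U$. Since $1/R\le\theta^2$, we have $|\delta_hw_\tau|\lesssim\theta^2U$ pointwise.

For $y\in[0,1]$, call each of the intervals $\pm[e^{\theta(k+y)},e^{\theta(k+1+y)})$ a cell of index $k$. For $m\in\ZZ/L\ZZ$, let $\phi_m$ be the primitive, vanishing at $0$, of the indicator function of the cells with index $k\equiv m$. Then $\sum_m\phi_m(z)=z$ and $\phi_{m+1}(z)=e^\theta\phi_m(e^{-\theta}z)$. The second identity gives $|\phi_{m+1}(z)-\phi_m(z)|\lesssim\theta|z|$, and so
\begin{equation}\label{near}
|\phi_m(z)-z/L|\lesssim L\theta|z| .
\end{equation}
Put $g_m=\phi_m(w_\tau)$.

Choose $\tau$ and $y$ independently and uniformly, and fix $x$. With probability at least $1/2$ we have $|w_\tau(x)|\ge U(x)/4$, and then $|\delta_hw_\tau(x)|\lesssim\theta^2|w_\tau(x)|$. Given such a $\tau$, the values $w_\tau(x)$ and $w_\tau(x+h)$ lie in the same cell with probability at least $1/2$, because $\theta$ is small. On this event
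\[
\sum_m|\delta_hg_m(x)|^p=|\delta_hw_\tau(x)|^p\ge2^{1-p}|\delta_hw(x)|^p-|\delta_hU(x)|^p .
\]
Take expectations, integrate in $x$, and use the lower bound in \eqref{H}. We find $\tau$ and $y$ such that
\begin{equation}\label{gain}
\sum_m\cE(g_m)\ge c\|\delta_hw\|_p^p-CR^{-\alpha p/2},
\end{equation}
where $c$ does not depend on $L$.

Each $g_m$ is comonotone with any sum of the others. Repeated use of \eqref{pos} gives
\begin{equation}\label{super}
\cE(u+w_\tau)+(L-1)\cE(u)\ge\sum_m\cE(u+g_m).
\end{equation}
Let $z_m=g_m-w_\tau/L$. By \eqref{near} and \eqref{comp}, we have $\|z_m\|_p\lesssim LR^{s-\alpha/8}$ and $[z_m]_1\lesssim1$. Apply Proposition \ref{dec} to $D(u,z_m;w_\tau/L)$ with $r=R$ and $t=R^{1-\alpha/(8s)}$. This yields
\[
\cE(u+g_m)=\cE(u+w_\tau/L)+\cE(g_m)-L^{-p}\cE(w_\tau)+O_L\big(R^{-\varepsilon\alpha/(8s)}\big).
\]
Insert this and \eqref{gain} into \eqref{super}. By \eqref{lip}, replacing $w_\tau$ by $w$ costs only $O_L(R^{-\alpha/2})$.
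\end{proof}

To apply the proposition we need scales with rapidly growing gaps.

\begin{lem}\label{gaps}
Let $A,T\ge1$ be integers and $\delta>0$. There is $\kappa>0$ such that, for large $N$, every $G\subset\{1,\dots,N\}$ with $\#G\ge\delta N$ contains $n_1<\dots<n_T$ with
\[
n_{i+1}-n_i\ge A(n_i-n_1)+\kappa N\qquad(1\le i<T).
\]
\end{lem}

\begin{proof}
We use induction on $T$, the case $T=1$ being trivial. Fix an integer $Q\ge4(4A+4)/\delta$. Divide $\{1,\dots,N\}$ into $Q$ intervals with lengths between $N/(2Q)$ and $2N/Q$. The set $G$ has density at least $\delta/2$ in at least $\delta Q/4$ of them. The first and the last of these are separated by a distance of at least $(2A+1)N/Q$. Take $n_T$ in the last, and apply the induction hypothesis in the first.
\end{proof}

\begin{prop}\label{block}
For every $\omega\ge1$ there is $N$ such that, for all $f\in W^{1,p}$ and all intervals $B\subset\ZZ$ with $N$ elements,
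\[
\frac\omega N\sum_{j\in B}e_j^p\le\cE(f^B)+e_{\min B}^p+e_{\max B}^p .
\]
\end{prop}

\begin{proof}
By rescaling, let $B=\{1,\dots,N\}$. For $1<j<N$ we have $P_jf^B=f_j$, so $e_j^p\lesssim\cE(f^B)$ by \eqref{LP} and \eqref{H}. Suppose that the inequality fails. The right side is then positive, and we normalize it to be $1$. Thus
\[
e_j\lesssim1\quad(j\in B),\qquad\sum_{j\in B}e_j^p>N/\omega .
\]
For large $N$, the set $G=\{1<j<N:e_j^p\ge1/(2\omega)\}$ therefore has $\gtrsim N/\omega$ elements.

Put $F_n=f_1+\dots+f_{n+1}$ for $n<N$. By \eqref{exp} and \eqref{Djk}, we have $\cE(F_n)+\cE(f^B-F_n)=\cE(f^B)+O(1)$. Hence
\begin{equation}\label{bdd}
\cE(F_n)\le C_1,
\end{equation}
with $C_1$ independent of $n$, $N$ and $\omega$.

Let $J$ be an integer, to be chosen depending only on $\omega$. Take $n_1<\dots<n_T$ in $G$ as in Lemma \ref{gaps}, with $T=2^J$ and $A\ge8/\alpha$. For an interval $I\subset\{1,\dots,T\}$, let $\mu(I)$ be the minimum of $\cE$ on the convex hull of $\{F_{n_i}:i\in I\}$.

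Split $I$ into a left half $I'$, with last element $k$, and a right half $I''$. Let $u$ and $g$ attain $\mu(I')$ and $\mu(I'')$. Put
\[
w=g-u,\qquad n=n_{k+1},\qquad\ell=2^{-n},\qquad R=2^{n-n_k}\ge2^{\kappa N}.
\]
The function $u$ is a combination of the $f_j$ with $1\le j\le n_k+1$, and $w$ is a combination of the $f_j$ with $n_1<j\le N$. All coefficients lie in $[-1,1]$. It follows that $[u]_1+[w]_1\lesssim N$ and
\[
\|\nabla u\|_p\lesssim2^{(1-s)n_k}=(R\ell)^{s-1},\qquad\|w\|_p\lesssim2^{-sn_1}\le R^{\alpha/8}(R\ell)^s .
\]
The last step uses $n-n_k\ge A(n_k-n_1)$. Moreover $P_nw=f_n$ and $n\in G$. By \eqref{LP}, some $|h|\le\ell$ satisfies $\ell^{-sp}\|\delta_hw\|_p^p\gtrsim1/\omega$. Finally, $\cE(w)\le2^pC_1$ by \eqref{bdd}.

Proposition \ref{slice}, with $\Lambda=CN$, now gives
\[
\cE(g)+(L-1)\cE(u)-L\,\cE(u+w/L)\ge\frac{c_1}\omega-2^pC_1L^{1-p}-C_L2^{-\varepsilon'\kappa N}N^p .
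\]
Fix $L$ so that the second term on the right is at most $c_1/(4\omega)$ in size. Then fix $J>2\omega LC_1/c_1$, which determines $\kappa$. Then take $N$ so large that the third term is also at most $c_1/(4\omega)$ in size.

The point $u+w/L$ lies in the convex hull associated with $I$, so $\cE(u+w/L)\ge\mu(I)$. We conclude that
\[
\max\big(\mu(I'),\mu(I'')\big)\ge\mu(I)+\frac{c_1}{2\omega L}.
\]
Start from $I=\{1,\dots,T\}$ and bisect $J$ times. We reach an index $i$ with $\cE(F_{n_i})\ge Jc_1/(2\omega L)>C_1$. This contradicts \eqref{bdd}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{B}]
Partition $\ZZ$ into intervals $B$ of length $N$, choosing uniformly among the $N$ such partitions. By \eqref{exp}, $\cE(f)-\sum_B\cE(f^B)$ is the sum of the $D_{jk}$ over the pairs $j<k$ that lie in different intervals. A given pair is separated with probability at most $(k-j)/N$. So \eqref{Djk} gives
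\[
\mathbb E\sum_B\cE(f^B)\le\cE(f)+\frac{C_2}N\sum_je_j^p,
\]
with $C_2$ independent of $N$. Each index is an endpoint of its interval with probability $2/N$. Take $N$ from Proposition \ref{block} with $\omega=C_2+3$. Summing that proposition over $B$ and averaging, we get
\[
\frac{C_2+3}N\sum_je_j^p\le\cE(f)+\frac{C_2+2}N\sum_je_j^p .
\]
Hence $\cE(f)\ge N^{-1}\sum_je_j^p\gtrsim[f]_p^p$.
\end{proof}

\section{Bounds for Invariant Energies}\label{s7}

Let $sp>d$ and let $\cE$ be an energy of type $(s,p)$. We verify the two bounds in \eqref{H}. The positive part of Theorem \ref{C} then follows from Theorem \ref{B}. Constants in this section may depend on $\cE$.

\begin{lem}
We have $\cE(f)\lesssim[f]_1^p$.
\end{lem}

\begin{proof}
Consider the Banach space of Lipschitz functions supported in $[-1,1]^d$. On it, $\cE^{1/p}$ is a finite, lower semicontinuous seminorm, and so it is bounded by Baire's theorem. By \eqref{sub}, $\cE$ is subadditive on non-negative functions with disjoint supports.

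Let $g\in\Lip_c(\RR^d)$. Decompose it by a periodic partition of unity subordinate to the cubes $\nu+(-1,1)^d$, $\nu\in\ZZ^d$. Sort the pieces by $\nu$ modulo $2$, and split them into positive and negative parts. After rescaling we obtain, for any $\ell>0$,
\[
\cE(g)\lesssim\ell^{d-sp}\sum_Q\sup_Q\big(|g|+\ell|\nabla g|\big)^p ,
\]
where $Q$ runs over a grid of side $\ell$.

Let $\rho_\ell=\ell^{-d}\rho(\cdot/\ell)$ be a smooth, compactly supported approximate identity. The kernel $\rho_{\ell/2}-\rho_\ell$ has mean zero, so the last display gives
\[
\cE(\rho_\ell*f)^{1/p}\lesssim\ell^{-s}\|f\|_p,\qquad\cE(\rho_{\ell/2}*f-\rho_\ell*f)^{1/p}\lesssim\ell^{-s}\sup_{|h|\le\ell}\|\delta_hf\|_p .
\]
The first bound tends to $0$ as $\ell\to\infty$. Summing the second over dyadic $\ell$, we get $\cE(\rho_\ell*f)^{1/p}\lesssim[f]_1$ for every dyadic $\ell$. Now let $\ell\to0$ and use (B).
\end{proof}

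As before, $\cE$ extends to $W^{1,p}$, and the extension satisfies (A), (C) and (D). By translation invariance and Minkowski's inequality,
\begin{equation}\label{conv}
\cE(m*f)^{1/p}\le\|m\|_1\,\cE(f)^{1/p}.
\end{equation}
The next lemma is a maximality argument of the kind introduced by Rubel and Timoney \cite{RT}.

\begin{lem}\label{morrey}
We have $|f(x)-f(y)|\lesssim|x-y|^\alpha\cE(f)^{1/p}$.
\end{lem}

\begin{proof}
Let $\mathcal S_0$ be the space of real Schwartz functions with compact spectrum in $\RR^d\setminus\{0\}$. It is dense in $W^{1,p}$, so $\cE(f_0)>0$ for some $f_0\in\mathcal S_0$. The Hahn--Banach theorem gives a linear functional $T$ with $|Tf|\le\cE(f)^{1/p}$ and $Tf_0>0$. Choose $m\in\mathcal S_0$ with $m*f_0=f_0$.

Let $\Gamma$ be the group generated by the dilations and the orthogonal maps. Let $\psi\ge0$ be a non-zero smooth function on $\Gamma$ supported near the identity. Define a tempered distribution $k$ by
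\[
\langle k,f\rangle=\int_\Gamma\psi(A)\,T\big(m*(f\circ A)\big)\,dA .
\]
Then $|\langle k,f\rangle|\lesssim\cE(f)^{1/p}$ by \eqref{conv}, and $\langle k,f_0\rangle>0$ if the support of $\psi$ is small. The distribution $\widehat k$ has compact support in $\RR^d\setminus\{0\}$. It is smooth, since it is a smooth average over a group acting transitively on that set. Thus $k\in\mathcal S_0\setminus\{0\}$, and $\|k*f\|_\infty\lesssim\cE(f)^{1/p}$ by (C).

The same bound holds for each $k\circ A$, $A\in\Gamma$. Finitely many of these functions, say $k_i$, satisfy $\sum_i|\widehat{k_i}|^2>0$ on the support of $\varphi$. The kernel of $P_0$ is then $\sum_im_i*k_i$ for suitable $m_i\in\mathcal S_0$. Hence $\|P_0f\|_\infty\lesssim\cE(f)^{1/p}$. By (D), $\|P_jf\|_\infty\lesssim2^{-j\alpha}\cE(f)^{1/p}$ for all $j$. Since $0<\alpha<1$, this is the asserted H\"older bound.
\end{proof}

\begin{lem}
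We have $[f]_\infty^p\lesssim\cE(f)$.
\end{lem}

\begin{proof}
By \eqref{LP}, \eqref{conv} and (D), it suffices to show that $\|g\|_p^p\lesssim\cE(g)$ for $g=P_0f$. Let $Q_\nu=\nu+[-1,1]^d$ and $H_\nu=\sup_{Q_\nu}|g|$. The spectrum of $g$ lies in an annulus, so \eqref{cubes} and \eqref{LP} give
\begin{equation}\label{osc}
\sum_\nu H_\nu^p\lesssim\|g\|_p^p\lesssim\sum_\nu(\osc_{Q_\nu}g)^p .
\end{equation}
Let $v$ be the positive or the negative part of $g$. Then $\cE(v)\le\cE(g)$ by \eqref{sub}.

Fix a cutoff $\chi\ge0$, supported in $(-\frac12,\frac12)^d$ and equal to $1$ on $[-\frac14,\frac14]^d$. For an integer $M\ge4$, put $\chi_\nu=H_\nu\,\chi((\cdot-\nu)/M)$. For $\nu$ in one coset of $M\ZZ^d$, these functions have disjoint supports. Enumerate them as $\chi^1,\chi^2,\dots$, and put $v^0=v$ and $v^i=v^{i-1}\vee\chi^i$. Then $v^{i-1}\wedge\chi^i=v\wedge\chi^i$. Adding the inequalities \eqref{sub} for the pairs $(v^{i-1},\chi^i)$ and using (D), we get
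\[
\sum_{\nu\text{ in the coset}}\cE(v\wedge\chi_\nu)\le\cE(v)+M^{d-sp}\,\cE(\chi)\sum_{\nu\text{ in the coset}}H_\nu^p .
\]
On $Q_\nu$ we have $v\wedge\chi_\nu=v$. So Lemma \ref{morrey} gives $(\osc_{Q_\nu}v)^p\lesssim\cE(v\wedge\chi_\nu)$. Sum over the $M^d$ cosets and the two choices of $v$. By \eqref{osc},
\[
\|g\|_p^p\lesssim M^d\cE(g)+M^{d-sp}\|g\|_p^p .
\]
Since $sp>d$, the last term is absorbed when $M$ is large.
\end{proof}

\section{Counterexamples for the Critical and Subcritical Cases}\label{s8}

Let $sp\le d$. The two examples below complete the proofs of Theorems \ref{B} and \ref{C}.

\subsection*{Failure of Theorem \ref{B}}
Let $\mu$ be a probability measure on a compact set $K$ with $\mu(B(x,r))\approx r^{d-sp}$ for $x\in K$ and $0<r\le1$. One can take a self-similar Cantor set, or a single point if $sp=d$. The functional
\[
\cE(f)=[f]_p^p+\int|f|^p\,d\mu
\]
is convex, submodular and $p$-homogeneous. The growth bound on $\mu$ and \eqref{cubes}, in its standard form $2^{-jd}\sum_Q\sup_Q|f_j|^p\lesssim\|f_j\|_p^p$ for band-limited functions, give $\|f_j\|_{L^p(\mu)}\lesssim e_j$. Hence \eqref{H} holds.

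Now let $f=\sum_{k=1}^N(1-2^k\operatorname{dist}(\cdot,K))_+$. The $2^{-k}$-neighbourhood of $K$ has measure $\lesssim2^{-ksp}$, and so
\[
\|\delta_hf\|_p\lesssim\sum_{k=1}^N2^{-ks}\min(1,2^k|h|).
\]
This gives $[f]_p^p\lesssim N$. But $f=N$ on $K$, so $\cE(f)\ge N^p$.

\subsection*{Failure of uniqueness in Theorem \ref{C}}
Put $\beta=1-sp/d\in[0,1)$. With the convention $0^0=0$, define
\[
\cE(f)=\int_0^\infty\big(|\{f>t\}|^\beta+|\{f<-t\}|^\beta\big)\,pt^{p-1}\,dt .
\]
The set function $A\mapsto|A|^\beta$ is submodular, being a concave function of the measure. So $\cE$ satisfies \eqref{sub}. Up to a constant factor, $\cE(f)$ is the sum of the norms of $f_+^p$ and $f_-^p$ in the Lorentz space $L^{1/\beta,1}$, or in $L^\infty$ if $\beta=0$. Hence $\cE$ is convex. Property (B) follows from Fatou's lemma, and (C) and (D) are immediate.

Thus $\cE$ is an energy of type $(s,p)$. For a fixed non-zero $\eta\in C_c^\infty$, it is bounded on the functions $\eta(x)\cos(\lambda x_1)$. Their Gagliardo energy tends to infinity with $\lambda$, so the two energies are not comparable.

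\end{document}
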